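\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Bell nonlocality of split spin-squeezed Bose-Einstein condensates without parity measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two halves of a split spin-squeezed Bose-Einstein condensate (BEC) of $N$ atoms violate Bell inequalities under collective rotations and atom counting, with no parity measurement or post-selection. For weak squeezing, an inequality containing correlators of at most third order is violated for every $N\ge2$. Second order suffices if the local squeezing can be undone. For strong squeezing, single-atom resolution is unnecessary: at dimensionless squeezing times of order $N^{-5/6}$, the Clauser-Horne-Shimony-Holt inequality is violated by a margin independent of $N$, even with counting errors proportional to $N^{1/3}$. The exponent $1/3$ is optimal. For all squeezing times $t\ll1/\sqrt N$ and Gaussian counting noise much larger than $N^{1/3}$, an explicit local model reproduces the statistics with vanishing error.
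\end{abstract}

\maketitle

\section{Introduction}

Entanglement, Einstein-Podolsky-Rosen (EPR) steering and Bell nonlocality are successively stronger forms of quantum correlation, and each has been pursued in systems of increasing size. In Bose-Einstein condensates (BECs), entanglement and steering have been observed between regions of one cloud \cite{regions}, and the EPR paradox has been demonstrated with two separate condensates \cite{colciaghi}. Bell correlations within a single BEC have been inferred from witnesses that assume a quantum description of the measurements \cite{schmied}. A Bell test between two condensates would remove this assumption.

The natural candidate for such a test is a BEC that is squeezed by one-axis twisting \cite{kitagawa} and then split. Jing, Fadel, Ivannikov and Byrnes \cite{jing} showed that second-order spin correlators detect entanglement and steering in this system, and asked whether low-order correlators can also detect Bell correlations. Correlators that are linear in each collective spin cannot do so unless the settings outnumber the atoms \cite{ramanathan}. Oudot {\it et al.} \cite{oudot} obtained violations of the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{chsh} for this state, but only with parity measurements, and suggested that parity might be necessary. Parity is a correlator whose order grows with the atom number, and it is reversed by a single miscounted atom.

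More is known for other states. Sign binning gives a violation for two-axis two-spin squeezed states, which diminishes with the atom number $N$ \cite{kitzinger20}, and for split spinor condensates after local desqueezing \cite{kitzinger21}. Independent entangled pairs become local at a resolution of order $\sqrt N$ \cite{nw}. Gallego and Daki\'c \cite{gallego} found superpositions of Dicke states that remain nonlocal at that resolution, but their construction requires a non-Gaussian state and does not apply to the squeezed condensate.

In this paper we answer the question of Ref.~\cite{jing} affirmatively, and determine the resolution needed for a Bell test on the split squeezed state. We first show that third-order correlators suffice for every $N$. We then show that a CHSH violation of fixed size survives counting errors proportional to $N^{1/3}$. The state in this test is asymptotically Gaussian, and the required nonlinearity is supplied by the curvature of the Bloch sphere. Finally, we prove that no violation of fixed size survives Gaussian noise of a larger order, for any squeezing time $t\ll1/\sqrt N$. All results are analytical.

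Section \ref{model} defines the model, and Sec.~\ref{basic} derives the properties of the state that we need. The low-order inequalities are given in Sec.~\ref{low}, and the tests with finite resolution in Sec.~\ref{coarse}. Section \ref{local} constructs the local model, and Sec.~\ref{end} concludes.

\section{The model}\label{model}

We describe the atoms as $N$ qubits, with $N_L$ in the left well and $N_R=N-N_L$ in the right. For $i\in\{L,R\}$, let $S_i^{x,y,z}$ be the sums of the Pauli operators in well $i$, and write $\bm S=\bm S_L+\bm S_R$. The single-atom states $|0\rangle$ and $|1\rangle=\sigma^z|0\rangle$ have $\sigma^x=+1$ and $-1$ respectively.

As shown in Ref.~\cite{jing}, squeezing for a dimensionless time $t$, splitting, and fixing the local atom numbers produces
\begin{align}
|\Psi^{N_L}(t)\rangle=U|0\rangle^{\otimes N},\qquad U=e^{it(S^z_L+S_R^z)^2},
\label{state}
\end{align}
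with probability $2^{-N}\binom{N}{N_L}$. We denote this binomial mixture by $\rho$.

A measurement in well $i$ consists of a collective rotation followed by counting the atoms in the two internal states. The counts are $(N_i\pm\bm u\cdot\bm S_i)/2$, where the unit vector $\bm u$ is the setting. In a local model, the outcomes for all settings of a Bell test are random variables on a common probability space \cite{fine}. Hence an inequality that holds for all values of the outcomes gives a Bell inequality on averaging, provided each term involves at most one setting per well.

Throughout, $C$ and the constants implied by order symbols are independent of $N$, $N_L$ and $t$.

\section{Basic properties of the state}\label{basic}

\subsection{Weak squeezing}

Let $h=Nt\le1$, and select at most three atoms. Since $U$ is diagonal in the $\sigma^z$ basis, their reduced state is the average of the pure states
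\begin{align}
|\psi\rangle=\exp\Big(2it\sum_{j<l}\sigma_j^z\sigma_l^z+i\sum_j\vartheta_j\sigma_j^z\Big)|0\cdots0\rangle .
\label{few}
\end{align}
Here $\vartheta_j=2tM$, where $M$ is a sum of independent random signs, one for each remaining atom. Thus $\vartheta_j=O(t\sqrt N)=O(\sqrt{th})$, where bounds on random quantities hold in every fixed $L^p$ norm. Writing each factor of (\ref{few}) in terms of sines and cosines gives the two- and three-atom amplitudes
\begin{align}
\psi_{00}&=1+O(t), & \psi_{01},\psi_{10}&=O(\sqrt{th}),\nonumber\\
\psi_{11}&=2it+O(th), & \psi_{110}&=O(t),\nonumber\\
\psi_{111}&=O(t^{3/2}).
\label{amps}
\end{align}

We will use the single-atom projectors $n=|1\rangle\langle1|$ and $n'=|1'\rangle\langle1'|$, where
\begin{align}
\langle1'|=\frac{\langle1|+z\langle0|}{\sqrt{1+|z|^2}},\qquad z^2=-2it .
\label{prime}
\end{align}
This choice cancels the leading amplitude for finding two atoms in $|1'\rangle$:
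\begin{align}
\psi_{11}+z(\psi_{01}+\psi_{10})+z^2\psi_{00}=O(t\sqrt h).
\end{align}
Similarly, $\psi_{11}+z\psi_{10}=2it+O(t\sqrt h)$ and $\psi_{111}+z\psi_{110}=O(t^{3/2})$. For a single atom, $\langle n\rangle$ is the average of $\sin^2\vartheta$. For projectors acting on distinct atoms we therefore have
\begin{align}
\langle n\rangle&=4t^2(N-1)[1+O(h)],\nonumber\\
\langle nn\rangle,\ \langle nn'\rangle&=4t^2[1+O(\sqrt h)],\nonumber\\
\langle n'n'\rangle&=O(t^2h),\nonumber\\
\langle nnn\rangle,\ \langle nnn'\rangle&=O(t^3).
\label{probs}
\end{align}

\subsection{Strong squeezing}

Now put $g=4Nt$, and let $N\to\infty$ with
\begin{align}
g\to\infty,\qquad g^3/N\to0 .
\label{window}
\end{align}
This is the window $N^{-1}\ll t\ll N^{-2/3}$ between the onset of squeezing and its optimum. Define the local operators
\begin{align}
P_i=\frac{S_i^y+gS_i^z}{\sqrt N},\qquad Q_i=\frac{4(N_i-S_i^x)}{g^2},
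\label{PQ}
\end{align}
which measure the squeezed spin component and the loss of polarization. We will find the limiting distribution of
\begin{align}
D=P_L+P_R+c_LQ_L+c_RQ_R
\label{D}
\end{align}
for fixed real $c_L,c_R$.

To control the errors, let $\mathcal N_i=(N_i-S_i^x)/2$ and $\mathcal N=\mathcal N_L+\mathcal N_R$. We write $T=\mathcal O(r)$ if for every $\mu\ge0$ there are constants $\nu\ge 0$ and $C$ such that
\begin{align}
\|e^{\mu\mathcal N}Te^{-\nu\mathcal N}\|\le Cr .
\end{align}
These orders multiply under operator products. The expectation of an $\mathcal O(r)$ operator in $|0\rangle^{\otimes N}$ is $O(r)$.

Clearly $\mathcal N_i=\mathcal O(1)$. Also $S_i^{y,z}=\mathcal O(\sqrt N)$, since each is a sum of two operators that change $\mathcal N$ by $\pm1$ and have norm at most $\sqrt{N(k+1)}$ on the subspace $\mathcal N=k$. Put
\begin{align}
Y=S^y/\sqrt N,\qquad Z=S^z/\sqrt N .
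\end{align}
Then $e^{i\lambda Z}=\mathcal O(1)$ uniformly for $|\lambda|\le1$. To see this, note that $e^{\mu\mathcal N}e^{i\lambda Z}e^{-(\mu+1)\mathcal N}$ is the $N$th tensor power of a $2\times2$ matrix $K$. The matrix $K^\dagger K$ differs from $\mathrm{diag}(1,e^{-2})$ by $O(1/N)$ on the diagonal and $O(1/\sqrt N)$ off it, so $\|K\|=1+O(1/N)$. By Taylor's formula, the remainder of $e^{i\lambda Z}$ after its first $k$ terms is $\mathcal O(|\lambda|^k)$.

The operator $S_i^+=S_i^x+iS_i^y$ raises $S^z$ by 2. With $\epsilon=g/\sqrt N$ and $S_i^x=N_i-2\mathcal N_i$, this gives
\begin{align}
U^\dagger S_i^+U&=e^{-i\epsilon Z/2}S_i^+e^{-i\epsilon Z/2}\nonumber\\
&=N_ie^{-i\epsilon Z}+iS_i^y+\mathcal O(g),
\label{heis}
\end{align}
and likewise for the adjoint. Expanding $\sin\epsilon Z$ and $\cos\epsilon Z$, we obtain
\begin{align}
U^\dagger(P_L+P_R)U&=Y+\mathcal O\big(g/\sqrt N+g^3/N\big),\nonumber\\
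U^\dagger Q_iU&=\frac{2N_i}{N}Z^2+\mathcal O\big(1/g+g^2/N\big).
\label{limitops}
\end{align}
Both remainders vanish under (\ref{window}).

On symmetric states with a fixed number of flipped atoms, the matrix elements of $Y$ and $Z$ converge to those of oscillator quadratures with $[Y,Z]=2i$. If $N_L/N\to1/2$, every moment of $D$ therefore converges to the corresponding vacuum moment of $Y+cZ^2$, where $c=c_L+c_R$. The same holds in the mixture $\rho$, because the moments are bounded uniformly in $N_L$ and the binomial distribution concentrates.

For a canonical pair $\hat x$, $\hat p=-i\partial_x$, the interaction picture gives
\begin{align}
e^{is[v\hat p+f(\hat x)]}=e^{isv\hat p/2}\,e^{i\int_{-s/2}^{s/2}f(\hat x+vr)dr}\,e^{isv\hat p/2}.
\label{split}
\end{align}
Take $Z=\hat x$ and $Y=-2\hat p$, so that the middle factor is $e^{ic(s\hat x^2+s^3/3)}$. The vacuum $\psi_0(x)=(2\pi)^{-1/4}e^{-x^2/4}$ satisfies $\psi_0(x+s)\psi_0(x-s)=e^{-s^2/2}\psi_0(x)^2$. Hence
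\begin{align}
\langle e^{isD}\rangle\to\frac{\exp(-s^2/2+ics^3/3)}{\sqrt{1-2ics}} .
\label{char}
\end{align}
Here convergence of moments implies convergence in distribution, since the right side is analytic near $s=0$. If $Y$ and $Z$ were independent classical Gaussian variables, the term $ics^3/3$ would be absent. This term will produce the violations in Sec.~\ref{coarse}.

\section{Detection of nonlocality with low-order correlators}\label{low}

Let $a$ and $b$ be the numbers of atoms found in $|1\rangle$ in the left and right wells. Let $a'$ and $b'$ be the numbers found in $|1'\rangle$ when the second setting is used. Each is an affine function of $N_i$ and one collective spin component.

The settings (\ref{prime}) follow the strategy of Hardy and Eberhard for weakly entangled states \cite{hardy,eberhard}, and are the spin analog of displaced photon counting \cite{bw}. The task is to replace the probabilities in the Clauser-Horne inequality \cite{ch} by low-order moments, without assuming that the counts are small.

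\subsubsection{Third-order criterion}

Every local model with nonnegative integer outcomes satisfies
\begin{align}
\mathcal B_3\equiv\Big\langle&\tfrac12a(a-2)(a-3)+\tfrac12b(b-2)(b-3)\nonumber\\
&+a(a-2)b'+a'b(b-2)+ab(a+b-3)\nonumber\\
&+\tfrac12(a'+b')(a'+b'-1)\Big\rangle\ge0 .
\label{B3}
\end{align}
To prove this, let $I_a$ equal 1 if $a=1$ and 0 otherwise, and define $I_b$ similarly. On nonnegative integers,
\begin{align}
\tfrac12a(a-2)(a-3)&\ge I_a,\qquad a(a-2)\ge-I_a,\nonumber\\
ab(a+b-3)&\ge-I_aI_b .
\end{align}
With $k=a'+b'$, the polynomial in (\ref{B3}) is therefore at least
\begin{align}
I_a(1-b')+I_b(1-a')-I_aI_b+\max(k-1,0).
\end{align}
This is nonnegative for each of the four values of $(I_a,I_b)$.

For the quantum value, write $a^{(2)}=a(a-1)$ and $a^{(3)}=a^{(2)}(a-2)$. The polynomial becomes
\begin{align}
&a+b-a^{(2)}-b^{(2)}-ab-ab'-a'b\nonumber\\
&+\tfrac12\big[a^{(3)}+b^{(3)}+k^{(2)}\big]+a^{(2)}(b+b')+(a+a')b^{(2)} .
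\label{factorial}
\end{align}
Each term is a sum of products of projectors on distinct atoms, so (\ref{probs}) applies. The second line contributes $O(h^3)$. Up to $O(h^{5/2})$, the first line contributes $4t^2$ times
\begin{align}
N(N-1)-\sum_iN_i(N_i-1)-3N_LN_R=-N_LN_R .
\end{align}
The binomial average of $N_LN_R$ is $N(N-1)/4$. For the state $\rho$ we thus find
\begin{align}
\mathcal B_3=-(1-1/N)h^2+O(h^{5/2}).
\label{B3value}
\end{align}
Hence there is a constant $h_0>0$ such that (\ref{B3}) is violated for every $N\ge2$ and every $0<t<h_0/N$. At fixed $Nt$, the violation stays bounded away from zero as $N$ grows.

The test tolerates the loss of a fixed fraction of the atoms. If each atom is detected independently with probability $\eta$, the mean of a term of order $r$ in (\ref{factorial}) is multiplied by $\eta^r$. The leading term of (\ref{B3value}) becomes $\eta(4-5\eta)(1-1/N)h^2$, so a violation remains at small $h$ for any $\eta>4/5$.

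\subsubsection{Second-order criterion}

The order can be lowered with a local desqueezing step, an idea used for spinor condensates in Ref.~\cite{kitzinger21}. This is the only place where we allow an operation other than a rotation. Suppose that $e^{-it(S_i^z)^2}$ is applied in well $i$ whenever the unprimed setting is chosen there.

Every local model with nonnegative integer outcomes satisfies
\begin{align}
\mathcal B_2\equiv\langle a^2+b^2-ab-ab'-a'b+k(k-1)\rangle\ge0,
\label{B2}
\end{align}
where again $k=a'+b'$. By symmetry we may take $a\ge b$, so that the polynomial is at least $a^2-ab+b^2-ak+k(k-1)$. This is nonnegative for $k=0$. For $k=1$ it equals $a(a-b-1)+b^2$, which is nonnegative both for $a>b$ and for $a=b$. For $k\ge2$, using $a^2-ab+b^2\ge3a^2/4$ and minimizing over $a$ gives the lower bound $2k^2/3-k>0$.

Desqueezing removes the couplings within a well. Two atoms in different wells are still described by (\ref{few}), with each $\vartheta_j$ now involving a subset of the other atoms. Their two-atom probabilities therefore still obey (\ref{probs}). Within a desqueezed left well, $\langle n\rangle=4t^2N_R[1+O(h)]$, while $\langle nn\rangle$ is the average of $\sin^4\vartheta$, which is $O(t^2h^2)$. The right well is analogous.

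Each of $a^2$, $b^2$, $ab$, $ab'$ and $a'b$ thus has mean $4t^2N_LN_R+O(h^{5/2})$, and $\langle k(k-1)\rangle=O(h^3)$. It follows that $\mathcal B_2$ also has the value (\ref{B3value}). With losses its leading term is $\eta(2-3\eta)(1-1/N)h^2$, so any efficiency above Eberhard's value $2/3$ \cite{eberhard} is sufficient.

\section{Detection of nonlocality with finite resolution}\label{coarse}

The preceding criteria rely on integer outcomes. We now give tests that are valid for arbitrary real outcomes. They are violated throughout the window (\ref{window}), with counting errors proportional to
\begin{align}
\Delta=\min\big(g^2,\sqrt N/g\big).
\label{Delta}
\end{align}
This scale diverges everywhere in the window. It reaches its maximum $\Delta=N^{1/3}$ at $g=N^{1/6}$, that is, at $t=N^{-5/6}/4$.

For settings $k,l\in\{0,1\}$, let the outcomes in the two wells be
\begin{align}
A_k&=P_L+\gamma w_k(Q_L-2x_0),\nonumber\\
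B_l&=P_R+\gamma w_l(Q_R-2x_0),
\label{settings}
\end{align}
with $w_0=3/2$ and $w_1=-1/2$. The constants $\gamma>0$ and $x_0$ will be fixed independently of $N$. Each outcome is an affine function of $N_i$ and one spin component, so it is computed from the two counts after a single rotation. By (\ref{PQ}), the coefficients of the counts are at most $C/\Delta$ in magnitude.

The sums $D_{kl}=A_k+B_l$ obey, in any local model,
\begin{align}
D_{00}=D_{01}+D_{10}-D_{11}.
\label{identity}
\end{align}
Their quantum distributions follow from (\ref{char}), with $c=3\gamma,\gamma,\gamma,-\gamma$ respectively. Put $\delta=1/(4\gamma^2)$, and let $V_\tau$ have characteristic function
\begin{align}
\chi_\tau(s)=\frac{\exp[\tau\delta(-s^2/2+is^3/6)]}{\sqrt{1-is}} .
\label{chi}
\end{align}
Then, in distribution and in all moments,
\begin{align}
D_{01},\ D_{10},\ -D_{11}&\to2\gamma(V_1-x_0),\nonumber\\
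D_{00}&\to6\gamma(V_{1/9}-x_0).
\label{limits}
\end{align}
The variable $V_0$ has density $\omega(x)=e^{-x}/\sqrt{\pi x}$ on $x>0$.

\subsubsection{Absolute value criterion}

Equation (\ref{identity}) implies the Bell inequality
\begin{align}
\mathcal B_{\rm abs}\equiv\langle|D_{00}|\rangle-\langle|D_{01}|\rangle-\langle|D_{10}|\rangle-\langle|D_{11}|\rangle\le0 .
\label{Babs}
\end{align}
Quadrilateral inequalities of this type are well known \cite{santos}. By (\ref{limits}), the quantum value tends to
\begin{align}
\beta=6\gamma\big(\langle|V_{1/9}-x_0|\rangle-\langle|V_1-x_0|\rangle\big).
\end{align}
We now show that $\gamma$ and $x_0$ can be chosen to make $\beta>0$.

Take a smooth nonzero function $q\ge0$ with compact support in $(0,1/4)$, and define
\begin{align}
I(\tau)=\int q(x)\langle|V_\tau-x|\rangle\,dx .
\end{align}
Let $\tilde q(s)=\int q(x)e^{-isx}dx$. The identity $|y|=\pi^{-1}\int_{-\infty}^\infty(1-\cos sy)s^{-2}ds$ gives
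\begin{align}
I(\tau)-I(0)=\frac1\pi\,\mathrm{Re}\int\tilde q(s)\,\frac{\chi_0(s)-\chi_\tau(s)}{s^2}\,ds .
\end{align}
The function $\tilde q$ decays faster than any power, and $|e^\zeta-1-\zeta|\le|\zeta|^2/2$ when $\mathrm{Re}\,\zeta\le0$. We may therefore expand (\ref{chi}) under the integral. Fourier inversion and an integration by parts yield
\begin{align}
I(\tau)-I(0)&=\tau\delta\big\langle q(V_0)-\tfrac13q'(V_0)\big\rangle+O(\delta^2)\nonumber\\
&=-\frac{\tau\delta}{6}\int q(x)\omega(x)\Big(\frac1x-4\Big)dx+O(\delta^2).
\end{align}
The last integral is positive. Thus $I(1/9)>I(1)$ for a sufficiently large fixed $\gamma$. Since $q\ge0$, some $x_0\in(0,1/4)$ then gives $\beta>0$. We fix these two constants, and (\ref{Babs}) is violated for all sufficiently large $N$.

\subsubsection{CHSH criterion}

To obtain binary outcomes, let $\mathrm{sq}(y)$ be the sign of $\sin(2\pi y/\Lambda)$. The two parties output $\mathrm{sq}(A_k-\theta)$ and $\mathrm{sq}(-B_l-\theta)$. The offset $\theta$ is uniform in $[0,\Lambda)$ and is shared before the settings are chosen. Averaging over $\theta$ gives the correlators
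\begin{align}
E_{kl}=1-\frac4\Lambda\langle d(D_{kl})\rangle,
\end{align}
where $d(y)$ is the distance from $y$ to the nearest multiple of $\Lambda$. Consequently
\begin{align}
E_{01}+E_{10}+E_{11}-E_{00}=2+\frac4\Lambda\mathcal B_d,
\end{align}
where $\mathcal B_d$ is the expression (\ref{Babs}) with $|\cdot|$ replaced by $d$. The local bound on the left side is 2.

We have $d(y)\le|y|$, with equality for $|y|\le\Lambda/2$. By dominated convergence in the limiting distributions (\ref{limits}), we can fix $\Lambda$ such that $\lim_{N\to\infty}\mathcal B_d\ge\beta/2$.

Now let each count have an error whose mean absolute value is at most $\kappa\Delta$. The errors may be biased or non-Gaussian. They change each $D_{kl}$ by at most $C\kappa$ in mean absolute value. Since $|d(y)-d(y')|\le|y-y'|$, a sufficiently small fixed $\kappa>0$ changes $\mathcal B_d$ by at most $\beta/8$. For all sufficiently large $N$, we conclude that
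\begin{align}
E_{01}+E_{10}+E_{11}-E_{00}\ge2+\beta/\Lambda .
\label{main}
\end{align}
The positive constants $\beta$, $\Lambda$ and $\kappa$ do not depend on $N$ or $t$. In particular, at $t=N^{-5/6}/4$ the violation (\ref{main}) survives errors of $\kappa N^{1/3}$ atoms in every count.

\subsubsection{Polynomial criterion}

Finite resolution can also be combined with correlators of a fixed order. Set $x_0=0$, and let $\gamma$ again be free. For any convex $\Phi$, Eq.~(\ref{identity}) gives the Bell inequality
\begin{align}
3\big\langle\Phi\big(\tfrac{D_{00}}{6\gamma}\big)\big\rangle\le\big\langle\Phi\big(\tfrac{D_{01}}{2\gamma}\big)+\Phi\big(\tfrac{D_{10}}{2\gamma}\big)+\Phi\big(\tfrac{-D_{11}}{2\gamma}\big)\big\rangle .
\label{jensen}
\end{align}
It is violated at large $N$ if $\langle\Phi(V_{1/9})\rangle>\langle\Phi(V_1)\rangle$. For a polynomial $\Phi$, Eq.~(\ref{chi}) gives
\begin{align}
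\langle\Phi(V_\tau)\rangle=\Big\langle\Phi+\frac{\tau\delta}{6}(3\Phi''-\Phi''')\Big\rangle_\omega+O(\delta^2),
\end{align}
where the subscript denotes the average with density $\omega$. For large $\gamma$ it is therefore enough that $\langle\Phi'''\rangle_\omega>3\langle\Phi''\rangle_\omega$.

The Laguerre polynomials $L_k=L_k^{(-1/2)}$ are orthogonal for $\omega$, with $\langle L_k^2\rangle_\omega=\ell_k=\binom{2k}{k}4^{-k}$ and $L_r'=-\sum_{k<r}L_k$. Choose $\Phi''=(\sum_{k=0}^8\alpha_kL_k)^2$ with
\begin{align}
(\alpha_0,\dots,\alpha_8)=(-3,-2,0,1,1,2,2,3,2).
\end{align}
Then $\Phi$ is convex, and
\begin{align}
\langle\Phi''\rangle_\omega&=\sum_k\alpha_k^2\ell_k=16.14\ldots,\nonumber\\
\langle\Phi'''\rangle_\omega&=-2\sum_{k<r}\alpha_k\alpha_r\ell_k=50.91\ldots
\end{align}
The ratio exceeds 3, so (\ref{jensen}) is violated using correlators of order at most 18. By H\"older's inequality, the violation persists for counting errors whose $L^{18}$ norm is a sufficiently small constant times $\Delta$.

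\section{Local model at lower resolution}\label{local}

We now show that the exponent $1/3$ cannot be improved. Let every count have an independent Gaussian error of variance $2\sigma^2$, and suppose that
\begin{align}
t\sqrt N\to0,\qquad \sigma/N^{1/3}\to\infty .
\label{localregime}
\end{align}
This range of times includes the whole window (\ref{window}) and the optimal squeezing time. We construct a local model whose outcome distributions approach the quantum ones in total variation, uniformly over both measurement directions.

Write $j_i=N_i/2$ and $\bm J_i=\bm S_i/2$. The half sum and half difference of the counts are $j_i$ and $\bm u_i\cdot\bm J_i$, with independent Gaussian errors of variance $\sigma^2$. The half sums are reproduced exactly by including $N_L$ in the hidden variable. By binomial concentration we may also assume that $N_L/N\to1/2$.

For the half differences $y_i$, draw independent centered Gaussian variables $m_i$ and $\xi_i$ with variances $N_i/4$ and $1/N_i$, and set
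\begin{align}
\varphi_i=\xi_i-8t(m_L+m_R).
\label{hidden}
\end{align}
Given the setting $\bm u$, party $i$ outputs
\begin{align}
u^zm_i+f(\varphi_i),\quad f(\varphi)=j_i(u^x\cos\varphi+u^y\sin\varphi),
\label{response}
\end{align}
plus Gaussian noise of variance $\sigma^2$. This follows Bell's use of a positive Wigner function as a distribution of hidden variables \cite{bell}. The observables (\ref{response}) are nonlinear, so the error of the model must be estimated.

\subsection{From spins to continuous variables}

Let $G_\sigma$ be the centered Gaussian density of variance $\sigma^2$. Noisy measurements of local observables $H_L,H_R$ on a vector $\Psi$ have the outcome density
\begin{align}
\|G_\sigma(y_L-H_L)^{1/2}G_\sigma(y_R-H_R)^{1/2}\Psi\|^2 .
\end{align}
The unitary Fourier transform of the vector inside the norm is
\begin{align}
\Xi(s_L,s_R)=\prod_i\Big[G_{1/(2\sigma)}(s_i)^{1/2}e^{is_iH_i}\Big]\Psi .
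\end{align}
By the Plancherel theorem and the Cauchy-Schwarz inequality, the total variation distance between two such densities is at most the $L^2$ distance between their functions $\Xi$. We use this to make two replacements.

First we replace each spin by a rotor. Dropping the index $i$, extend $m=J^z$ to the lattice $j+\mathbb Z$, and extend $J^\pm$ by zero. Let $e^{i\varphi}$ be the unit shift of $m$. We compare $H=\bm u\cdot\bm J$ with $H'=u^zm+f(\varphi)$. The matrix elements of $J^\pm$ are $\sqrt{(j\mp m)(j\pm m+1)}$ for $|m|\le j$ and zero otherwise. They differ from $j$ by at most $C(1+m^2/j)$, so
\begin{align}
\|(H-H')\phi\|\le C\|(1+m^2/j)\phi\|
\end{align}
for every $\phi$ in the domain of $m^2$.

By (\ref{split}), $e^{-irH'}me^{irH'}=m+\zeta_r(\varphi)$, where $|\zeta_r|,|\zeta_r'|\le j|r|$. In the state (\ref{state}), $m$ has a centered binomial distribution, so $\|m\Psi\|\le C\sqrt j$ and $\|m^2\Psi\|\le Cj$. It follows that $\|m^2e^{irH'}\Psi\|\le C(j+j^2r^2)$. Duhamel's formula then gives
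\begin{align}
\|(e^{isH}-e^{isH'})\Psi\|\le C|s|(1+js^2).
\end{align}
Replacing $H$ by $H'$ in both wells thus changes $\Xi$ by $O(1/\sigma+N/\sigma^3)$, which tends to zero.

Second, we let the angles range over the real line. Let $\Psi_G\in L^2(\mathbb R^2)$ be the normalized Gaussian with momentum wavefunction proportional to
\begin{align}
\exp\Big[-\frac{m_L^2}{N_L}-\frac{m_R^2}{N_R}+4it(m_L+m_R)^2\Big].
\end{align}
Its Wigner function is exactly the density of the variables $(m_i,\varphi_i)$ in (\ref{hidden}). Its lattice samples have the same phases as the amplitudes of (\ref{state}). By the de Moivre-Laplace theorem, they differ from those amplitudes by $o(1)$ in $\ell^2$ norm.

By Poisson summation, the samples correspond to the angular wavefunction $\sum_{\bm k\in\mathbb Z^2}\pm\Psi_G(\bm\varphi+2\pi\bm k)$ on $[-\pi,\pi]^2$. The angular variances of $\Psi_G$ are $1/N_i+16t^2N$, and tend to zero. Hence both this sum and $\Psi_G$ itself differ by $o(1)$ in norm from the restriction of $\Psi_G$ to $[-\pi/2,\pi/2]^2$.

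Restricting $\Xi$ to $|s_i|<\pi/2$ also costs $o(1)$. For these $s_i$, the operator $e^{is_iH_i'}$ multiplies by a phase and translates $\varphi_i$ by less than $\pi/2$. It therefore acts on the restricted wavefunction in the same way on the circle and on the line. Up to $o(1)$ in total variation, we may thus measure $H_L'$ and $H_R'$ on $\Psi_G$.

\subsection{Wigner functions of the measurements}

By (\ref{split}), the Weyl symbol of $e^{isH'}$ is $e^{is[u^zm+f(\varphi)]+iR(s)}$, where
\begin{align}
R(s)=f(\varphi)\int_{-s/2}^{s/2}(\cos u^zr-1)\,dr .
\end{align}
We have $|R|\le j|s|^3/24$ and $|R'|\le js^2/8$. The symbol of the measurement operator $G_\sigma(y-H')$ is therefore $G_\sigma+F$, evaluated at $y-u^zm-f(\varphi)$, where $F$ has Fourier transform
\begin{align}
\tilde F(s)=e^{-\sigma^2s^2/2}(e^{iR(s)}-1).
\end{align}
The term $G_\sigma$ is the response of the local model. For the correction, the Cauchy-Schwarz inequality with weight $\sigma^2+y^2$ gives
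\begin{align}
\|F\|_1^2\le\frac{\sigma^2\|\tilde F\|_2^2+\|\tilde F'\|_2^2}{2\sigma}\le\frac{Cj^2}{\sigma^6},
\end{align}
uniformly in $\varphi$ and $\bm u$.

The joint outcome density is the product of the two symbols averaged over the Wigner function of $\Psi_G$. Since that function is a probability density, the result differs from the local model by $O(N/\sigma^3)$ in total variation. This proves the claim.

Under (\ref{localregime}), any Bell expression with finitely many settings, fixed coefficients and uniformly bounded functions of the counts thus exceeds its local bound by at most $o(1)$. This holds even if the directions and the binning depend on $N$.

Steering is more tolerant of noise. For $N_L=N_R$ in the window (\ref{window}), Eqs.~(\ref{heis}) and (\ref{limitops}) show that $S^z+S^y/g$ and $S_L^y-S_R^y$ have variances asymptotic to $N/g^2$ and $N$. Noise adds $O(\sigma^2)$ to each. Their product stays below the steering bound $\langle S_R^x\rangle^2\simeq N^2/4$ \cite{reid,jing} whenever $\sigma\ll\sqrt N$. For $N^{1/3}\ll\sigma\ll N^{1/2}$, the data therefore reveal steering although they are asymptotically local.

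\section{Summary and conclusions}\label{end}

We have shown that the split squeezed BEC can be used for a Bell test without measuring parity. At weak squeezing, rotations and third-order correlators give a violation for every atom number, and local desqueezing lowers the order to two. At strong squeezing, a CHSH violation of fixed size survives counting errors proportional to $N^{1/3}$, and so does a violation based on correlators of fixed order. The local model shows that $N^{1/3}$ is the largest such scale for $t\ll1/\sqrt N$.

The constants $h_0$, $\kappa$ and $\beta/\Lambda$ have not been optimized and may be small, so we make no claim of feasibility at a particular $N$. The strong squeezing result also does not cover the loss of a fixed fraction of the atoms. It remains open whether second-order correlators can give a violation in large condensates with rotations alone. It is also open whether the non-Gaussian states formed at $t\gtrsim1/\sqrt N$ tolerate noise beyond $N^{1/3}$.

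\end{document}
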